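\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\frm}{\mathfrak m}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\let\epsilon\varepsilon
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
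\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Licci Stanley--Reisner ideals are of linear type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Huneke, Polini and Ulrich that a licci squarefree
monomial ideal is of linear type and has a Cohen--Macaulay Rees algebra.
More precisely, a licci monomial ideal $I$ of a polynomial ring $S$ over any
field has at most $\height I+\reg S/I$ minimal generators, and its type is at
most $\reg S/I+1$. Both bounds are sharp. The same statements hold for
homogeneous licci ideals defining $F$-injective rings over a perfect field, or
rational singularities. The main tool is an inequality between the deviation of
a licci ideal and the codimensions of its jet schemes. For arbitrary licci ideals
of fixed height, we obtain the expected bound up to a logarithmic factor.
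\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

An ideal is called \emph{licci} if finitely many links join it to a complete
intersection. Huneke \cite{Hu} showed that the Koszul homology modules of such an
ideal $I$ are Cohen--Macaulay. By \cite{HSV}, this gives good control of all
powers of $I$ as soon as $I$ satisfies the condition $G_\infty$, that is,
$\mu(I_P)\le\height P$ for every prime $P\supseteq I$. Here $\mu$ denotes the
minimal number of generators. The condition is not automatic, even for radical
ideals: the ideal of six general points in $\mathbb P^2$ is licci and needs four
generators. It does hold for Cohen--Macaulay Stanley--Reisner ideals of height
two; see the introduction of \cite{HPU2}. Starting from this fact, Huneke, Polini
and Ulrich proposed the following.

\begin{conj}[\cite{HPU2}]\label{ConjSq}
A licci squarefree monomial ideal satisfies $G_\infty$. Equivalently, it is of
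linear type and its Rees algebra is Cohen--Macaulay.
\end{conj}

They also expect the number of generators of any homogeneous licci ideal $I$ of
$S=K[x_1,\ldots,x_n]$ to be at most the largest shift in its minimal free
resolution. In other words,
\begin{equation}\label{HPU}
\mu(I)\le \height I+\reg S/I .
\end{equation}
In the local version for ideals of finite colength, $\reg S/I+1$ is replaced by
the Loewy length. These bounds are verified for several classes of ideals in
\cite{HPU1,HPU2}; see also \cite{MMM} for quadratic licci ideals. Licci monomial
ideals of finite colength have an explicit description \cite{HU2}, but we know of
no such description in the squarefree case.

The purpose of this paper is to prove Conjecture \ref{ConjSq}, together with
\eqref{HPU} for all monomial ideals. We call a homogeneous ideal licci if its
localization at $\frm=(x_1,\ldots,x_n)$ is licci. Thus the links need not be
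homogeneous.

\begin{thm}\label{Main}
Let $K$ be any field, and let $I\subseteq S$ be a licci monomial ideal of height
$c$. Then$:$
\begin{enumerate}
\item $\mu(I)\le c+\reg S/I$ and $\type S/I\le \reg S/I+1$.
\item If $I$ is squarefree, then it satisfies $G_\infty$, it is of linear type,
and its Rees algebra is Cohen--Macaulay.
\end{enumerate}
\end{thm}

In particular, a simplicial complex with licci Stanley--Reisner ideal has at most
as many minimal nonfaces as vertices.

Our use of links resembles an argument of Rinaldo, Terai and Yoshida
\cite[Theorem 5.4]{RTY}. To study the second power of the ideal of a stellar
subdivision, they deform the ideal by means of new variables, and then perform two
links which share a complete intersection $B$ of height $c-1$. We take apart an
arbitrary licci ideal by moves of this kind. The new variables serve to make $B$
generic, as in the generic linkage of Huneke and Ulrich \cite{HU1}. The new
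observation is that each generator lost in such a move is reflected in a
redundant equation for the jets of $B$.

The paper is arranged as follows. Section 1 collects what we need about these
moves. In Section 2 we attach to an ideal $I$ a number $\epsilon(I)$, computed from
its jet schemes, and we prove:

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Jet}.}
A licci ideal $I$ of height $c$ in a local ring $R$ of an affine space satisfies
$\mu(I)\le c+\epsilon(I)$ and $\type R/I\le\epsilon(I)+1$.
\par\vspace{2mm}

In Section 3 we bound $\epsilon(I)$ for Stanley--Reisner ideals and deduce Theorem
\ref{Main}. Section 4 shows that the monomial structure can be replaced by a
condition on singularities.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Finj}.}
Over a perfect field of positive characteristic, all conclusions of Theorem
\ref{Main} hold for every homogeneous licci ideal $I$ such that $S/I$ is
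$F$-injective.
\par\vspace{2mm}

In characteristic zero this covers rational singularities. We do not prove
\eqref{HPU} for all licci ideals. What we obtain without further hypotheses is
the estimate
\[
\mu(I)\le c+(c-1)(\ell+1)\log\ell ,
\]
where $\ell$ is $\reg S/I+1$ or the Loewy length; see Section 5. For
Cohen--Macaulay ideals which are not licci, $\mu(I)$ can grow like $\ell^{c-1}$.
Section 6 contains examples showing that Theorem \ref{Main} is sharp.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We refer to \cite{BH} for Cohen--Macaulay rings and canonical modules. Unmixed
ideals of height one are principal, and all our statements are trivial for them.
So we fix an integer $c\ge2$ throughout. In this section $(R,\frm)$ is a regular
local ring. The \emph{deviation} of an ideal $I$ of height $c$ is
$\dev I=\mu(I)-c$. For a finite set $V$ of variables, we write
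$R(V)=R[V]_{\frm R[V]}$.

\subsection{Links and chains}
Two proper ideals $I,J$ of height $c$ are \emph{linked}, written $I\sim J$, if
$J=(\underline f):I$ and $I=(\underline f):J$ for a regular sequence
$\underline f=f_1,\ldots,f_c$ in $I\cap J$. Links are preserved by flat local
extensions. Let $\cC(R)$ be the set consisting of the unit ideal and the
Cohen--Macaulay ideals of height $c$. By \cite{PS}, if $I\in\cC(R)$ is proper and
$(\underline f)\subsetneq I$, then $(\underline f):I$ belongs to $\cC(R)$ and is
linked to $I$.

A \emph{base} is an ideal generated by a regular sequence of length $c-1$. For
$I,I'\in\cC(R)$ and a base $B\subseteq I\cap I'$, we write
\[
I\approx_B I'\quad\text{if}\quad I/B\cong I'/B\ \text{ as $R$-modules}.
\]
A \emph{chain of length $k$} for $I$ is a sequence
$I=I_0\approx I_1\approx\cdots\approx I_k=R$, in which the bases may vary. If $I$
has a chain of length $k$, then each localization of $I$ has one of length at most
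$k$: localize, and stop at the first unit ideal.

The next two lemmas are well known; compare \cite{Har,HU1,KM}. We include proofs
in the form needed here.

\begin{lemma}\label{Chain}
A proper ideal $I\in\cC(R)$ is licci if and only if it has a chain.
\end{lemma}

\begin{proof}
Let $J\in\cC(R)$ be proper, let $B\subseteq J$ be a base, and let $g\in J$ be a
nonzerodivisor on $A=R/B$. In the total ring of fractions $Q$ of $A$ we have
\begin{equation}\label{Colon}
((B,g):J)/B=g\cdot(A:_Q J/B).
\end{equation}
Hence $(\underline f):J\approx(\underline f'):J$ whenever the regular sequences
$\underline f,\underline f'$ in $J$ differ in one member only. Any two regular
sequences of length $c$ in $J$ are joined by such exchanges. Indeed, for
$i=1,\ldots,c$ in turn, prime avoidance gives an element of $J$ which can replace
the $i$th member of both.

Suppose that $I=J_0\sim\cdots\sim J_s$, where $J_s$ is a complete intersection. If
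$s$ is even, then $I$ is joined by moves $\approx$ to $J_s$, and $J_s\approx R$.
If $s$ is odd, then $I$ is joined to $J_{s-1}$, and hence to $J_s:J_s=R$.

Conversely, let $J\approx_BJ'$ be proper ideals. The isomorphism $J/B\to J'/B$ is
multiplication by a unit of $Q$. Choose $g\in\frm J$ regular on $A$, and let $g'$
represent its image. By \eqref{Colon}, $(B,g):J=(B,g'):J'$, and this ideal is
linked to both $J$ and $J'$. Finally, a proper ideal $J$ with $J\approx R$ is a
complete intersection.
\end{proof}

\subsection{Deformations}
Let $\widetilde R$ be a regular local ring with $R=\widetilde R/(\underline z)$,
where $\underline z$ is part of a regular system of parameters. We say that
$\widetilde I\in\cC(\widetilde R)$ is a \emph{lift} of $I\in\cC(R)$ if
$\widetilde IR=I$. If $I$ is proper, then $\underline z$ is a regular sequence on
$\widetilde R/\widetilde I$, by comparison of dimensions.

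\begin{lemma}\label{Lift}
Let $I\approx_BI'$, and let $\varphi\colon I/B\to R/B$ be an injection with image
$I'/B$. Let $\widetilde I$ be a lift of $I$, and let
$\widetilde B\subseteq\widetilde I$ be generated by preimages of $c-1$ generators
of $B$. Then $\widetilde B$ is a base, and $\varphi$ lifts to a map
$\widetilde\varphi\colon\widetilde I/\widetilde B\to\widetilde R/\widetilde B$.
Every such map is injective, with image $\widetilde I'/\widetilde B$ for a lift
$\widetilde I'$ of $I'$. In particular, if $I$ has a chain of length $k$, then so
does each of its lifts.
\end{lemma}

\begin{proof}
The generators of $\widetilde B$ together with $\underline z$ form a regular
sequence. The module $L=\widetilde I/\widetilde B$ is maximal Cohen--Macaulay over
the Gorenstein ring $A=\widetilde R/\widetilde B$, and $L/\underline zL=I/B$.
Since $\Ext^i_A(L,A)=0$ for $i>0$, the map
$\Hom_A(L,A)\to\Hom_A(L,A/\underline zA)$ is surjective. So $\widetilde\varphi$
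exists. The sequence $\underline z$ is regular on $L$ and on $A$, and
$\widetilde\varphi$ is injective modulo $\underline z$. By the snake lemma and
Nakayama's lemma, applied to one member of $\underline z$ at a time,
$\widetilde\varphi$ is injective, and $\underline z$ is regular on its cokernel
unless that cokernel is zero. The cokernel reduces to $R/I'$, and the assertion
follows.
\end{proof}

For a base $B$ contained in a proper ideal $J\in\cC(R)$, let $r(B,J)$ be the
dimension of the kernel of $B/\frm B\to J/\frm J$. Then $B$ has $c-1$ generators of
which $r(B,J)$ lie in $\frm J$, and
\begin{equation}\label{Count}
\mu(J/B)=\dev J+r(B,J)+1 .
\end{equation}

\begin{defn}
Let $I=(g_1,\ldots,g_s)$ be a proper ideal in $\cC(R)$, and let $V=(V_{il})$ be a
$(c-1)\times s$ matrix of variables. The \emph{generic base} of $I$ is the ideal of
$R(V)$ generated by the elements $\sum_lV_{il}g_l$, for $1\le i\le c-1$.
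\end{defn}

\begin{prop}\label{Step}
Suppose that a proper ideal $I$ has a chain of length $k$, and let $B$ be its
generic base. Then $B$ is a base. If $I$ is not a complete intersection, there is a
proper ideal $I'\in\cC(R(V))$ which contains $B$, has a chain of length less than
$k$, and satisfies
\[
\dev I\le\dev I'+r(B,I').
\]
\end{prop}

\begin{proof}
Write the generators of the first base of the chain as $\sum_la_{il}g_l$. Put
$\widetilde R=R[V]_{(\frm,V-a)}$, so that $R=\widetilde R/(V-a)$. By Lemma
\ref{Lift}, the chain lifts to a chain for $I\widetilde R$ whose first base is
generated by the elements $\sum_lV_{il}g_l$. Localizing at $\frm\widetilde R$, we
get $IR(V)\approx_BI'$,where $I'$ has a chain of length less than $k$. If $I'$ is the unit ideal, then $I$
is a complete intersection. Otherwise \eqref{Count} gives
$\dev I+1\le\mu(IR(V)/B)=\mu(I'/B)=\dev I'+r(B,I')+1$.
\end{proof}

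\subsection{Two known results on licci ideals}
Recall that an ideal is of \emph{linear type} if the natural map from its symmetric
algebra to its Rees algebra is an isomorphism.

\begin{thm}[Huneke \cite{Hu}; Herzog, Simis and Vasconcelos \cite{HSV}]\label{Rees}
A licci ideal of a regular local ring which satisfies $G_\infty$ is of linear type,
and its Rees algebra is Cohen--Macaulay.
\end{thm}

\begin{thm}[Huneke and Ulrich {\cite[Corollary 5.13]{HU1}}]\label{Shift}
Let $I$ be a homogeneous licci ideal of height $c$ in a standard graded polynomial
ring $S$, and let $a$ be the least degree of a generator of $I$. Then
$\Tor^S_c(S/I,K)_b\ne0$ for some $b>(c-1)a$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Jets and the number of generators}

In this section $K$ is any field, $\frp$ is a prime ideal of
$S=K[x_1,\ldots,x_n]$, and $R=S_\frp$ has maximal ideal $\frm$ and residue field
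$\kappa$. Note that $R(V)=S[V]_{\frp S[V]}$ is a ring of the same form.

Take variables $x_{ij}$ of degree $j$, for $1\le i\le n$ and $j\ge1$, and put
$P_m=\kappa[x_{ij}:j\le m]$. Let $\bar x_i$ be the image of $x_i$ in $\kappa$. The
substitution $x_i\mapsto\bar x_i+\sum_{j\ge1}x_{ij}t^j$ sends an element $g\in R$
to a power series $\sum_{j\ge0}g^{(j)}t^j$. Here $g^{(j)}\in P_j$ is homogeneous of
degree $j$, and $g^{(0)}=0$ exactly when $g\in\frm$.

\begin{defn}
For a proper ideal $\fra$ of $R$ and $m\ge0$, we put
\[
\cJ_m(\fra)=(g^{(j)}:g\in\fra,\ 1\le j\le m)\subseteq P_m,\qquad
h_m(\fra)=\height\cJ_m(\fra),
\]
and
\[
\epsilon(\fra)=\sup_{m\ge0}\big\{(c-1)m-h_m(\fra)\big\}\in\{0,1,\ldots,\infty\}.
\]
\end{defn}

Thus $\cJ_m(\fra)$ defines the $m$-jets of $\Spec R/\fra$ centered at the closed
point. The integer $c$ is the one fixed above, whatever the height of $\fra$ is.
Clearly $h_m(\fra R(V))=h_m(\fra)$. Expressions of this kind compute minimal log
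discrepancies, as Ein, Musta\c t\u a and Yasuda showed in \cite{EMY}. We will need
only the definition.

The aim of this section is the following result.

\begin{thm}\label{Jet}
Let $I$ be a licci ideal of height $c$ in $R$. Then
\[
\dev I\le\epsilon(I)\qquad\text{and}\qquad\type R/I\le\epsilon(I)+1 .
\]
\end{thm}

We compare $\epsilon$ of an ideal with $\epsilon$ of a base, first for an arbitrary
base and then for the generic one.

\begin{lemma}\label{Special}
If a base $B$ is contained in a proper ideal $J\in\cC(R)$, then
$\epsilon(B)\ge\epsilon(J)+r(B,J)$.
\end{lemma}

\begin{proof}
Put $r=r(B,J)$, and write $B=(f_1,\ldots,f_{c-1})$ with $f_1,\ldots,f_r\in\frm J$.
For $u\in\frm$ and $g\in J$ we have $u^{(0)}=g^{(0)}=0$, so
\[
(ug)^{(m+1)}=\sum_{j=1}^mu^{(m+1-j)}g^{(j)}\in\cJ_m(J).
\]
It follows that
\[
\cJ_{m+1}(B)\subseteq\cJ_m(J)P_{m+1}+\big(f_{r+1}^{(m+1)},\ldots,f_{c-1}^{(m+1)}\big).
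\]
All these ideals are generated by homogeneous elements of positive degree. Hence
$h_{m+1}(B)\le h_m(J)+c-1-r$ for every $m\ge0$, which gives the assertion.
\end{proof}

\begin{lemma}\label{Generic}
If $B$ is the generic base of $I=(g_1,\ldots,g_s)$, then
$\epsilon(B)\le\epsilon(I)$.
\end{lemma}

\begin{proof}
Fix $m$. Let $X=\Spec P_m$, and let $Y$ be the affine space over $\kappa$ with
coordinates $V_{il}^{(j)}$, where $0\le j\le m$. Put
$g_l(t)=\sum_{j\le m}g_l^{(j)}t^j$ and $V_{il}(t)=\sum_{j\le m}V_{il}^{(j)}t^j$.
Let $Z\subseteq X\times Y$ be defined by
\[
\sum_{l=1}^sV_{il}(t)g_l(t)\equiv0\pmod{t^{m+1}}\qquad(1\le i\le c-1).
\]
We obtain $\cJ_m(B)$ from the ideal of $Z$ by inverting all nonzero polynomials in
the $V_{il}^{(0)}$. Therefore $h_m(B)\ge\codim Z$.

For $0\le a\le m$, let $X_a$ be the locally closed set of points of $X$ at which
\[
\min\{m+1,\ \ord g_1(t),\ldots,\ord g_s(t)\}=a+1 .
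\]
These sets cover $X$. Since $\cJ_a(I)$ vanishes on $X_a$, we have
$\codim X_a\ge h_a(I)$. At a point of $X_a$ with residue field $\kappa'$, the
$g_l(t)$ generate an ideal of $\kappa'[t]/(t^{m+1})$ of dimension $m-a$ over
$\kappa'$. So the fiber of $Z$ over this point is a linear space of codimension
$(c-1)(m-a)$. Consequently
\[
h_m(B)\ge\min_{0\le a\le m}\big\{h_a(I)+(c-1)(m-a)\big\}\ge(c-1)m-\epsilon(I).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Jet}]
By Lemma \ref{Chain}, $I$ has a chain. We prove the first inequality by induction
on its length, for all rings $R=S_\frp$ at once. It is clear if $I$ is a complete
intersection. Otherwise take $B$ and $I'$ as in Proposition \ref{Step}. The
induction hypothesis and the two lemmas give
\[
\dev I\le\dev I'+r(B,I')\le\epsilon(I')+r(B,I')\le\epsilon(B)\le\epsilon(I).
\]

For the second inequality, let $B$ be the generic base of $I$, and choose
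$g\in\frm IR(V)$ regular modulo $B$. The link $J=(B,g):IR(V)$ is licci, and
$J/(B,g)$ is the canonical module of $R(V)/IR(V)$. Using \eqref{Count} and the first
inequality for $J$, we get
\[
\type R/I\le\mu(J/B)\le\epsilon(J)+r(B,J)+1\le\epsilon(B)+1\le\epsilon(I)+1 .
\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Licci Stanley--Reisner ideals}

In this section we prove Theorem \ref{Main}. For a homogeneous ideal
$I\subseteq S$ we write $\epsilon(I)=\epsilon(I_\frm)$, where
$\frm=(x_1,\ldots,x_n)$. In view of Theorem \ref{Jet}, the point is to bound this
number.

\begin{prop}\label{Squarefree}
If $I$ is a licci squarefree monomial ideal of height $c$, then
$\epsilon(I)\le\reg S/I\le n-c$.
\end{prop}

\begin{proof}
Fix $m$. For a point of $\Spec P_m$, let $w_i\in\{1,\ldots,m+1\}$ be the order of
$\sum_{j=1}^mx_{ij}t^j$, where the zero polynomial is given order $m+1$. The points
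with a given vector $w=(w_1,\ldots,w_n)$ form a locally closed set of codimension
$\sum_i(w_i-1)$. Put
\[
w(I)=\min\{w_1\alpha_1+\cdots+w_n\alpha_n:x^\alpha\in I\}.
\]
As $I$ is generated by monomials, the zero set of $\cJ_m(I)$ is the union of the
sets with $w(I)\ge m+1$. So we can choose $w$ with
\[
w(I)\ge m+1\qquad\text{and}\qquad h_m(I)=\sum_{i=1}^n(w_i-1).
\]

The endomorphism $x_i\mapsto x_i^{w_i}$ of $S$ is flat. The extension of $I$ along
it is therefore licci, and its least generator degree is $w(I)$. Its minimal
resolution is obtained from the multigraded minimal resolution of $I$, all of whose
shifts are squarefree. By Theorem \ref{Shift}, there is a subset
$\sigma\subseteq\{1,\ldots,n\}$ such that
\[
\Tor^S_c(S/I,K)_\sigma\ne0\qquad\text{and}\qquad
\sum_{i\in\sigma}w_i\ge(c-1)w(I)+1\ge(c-1)m+c .
\]
Hence
\[
(c-1)m-h_m(I)\le\sum_{i\in\sigma}w_i-c-\sum_{i\in\sigma}(w_i-1)
=|\sigma|-c\le\reg S/I .
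\]
Finally, $S/I$ is Cohen--Macaulay, so $c+\reg S/I$ is the largest degree occurring
in $\Tor^S_c(S/I,K)$. This degree is at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) After localizing at the homogeneous maximal ideals, the polarization of $I$ is
a lift of $I$. So it is licci by Lemmas \ref{Chain} and \ref{Lift}. It has the same
height and the same graded Betti numbers as $I$. We may thus assume that $I$ is
squarefree, and apply Theorem \ref{Jet} and Proposition \ref{Squarefree}.

(2) Let $P\supseteq I$ be a prime ideal, and let $P_0$ be generated by the
variables in $P$. Setting all other variables equal to $1$ turns $I$ into a
squarefree monomial ideal $I_0$, with $I_P=(I_0)_P$ and $I_{P_0}=(I_0)_{P_0}$.
Regard $I_0$ as an ideal of the polynomial ring
$K(x_i:x_i\notin P)[x_i:x_i\in P]$. The localization of this ring at its
homogeneous maximal ideal is $S_{P_0}$, which is a localization of $S_\frm$. Hence
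$I_0$ is licci. By (1) and Proposition \ref{Squarefree},
\[
\mu(I_P)\le\mu(I_0)\le\height P_0\le\height P .
\]
So $I$ satisfies $G_\infty$. The other two properties can be checked at $\frm$, and
there they follow from Theorem \ref{Rees}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Licci ideals defining $F$-injective rings}

Stanley--Reisner rings of positive characteristic are $F$-injective, that is,
Frobenius acts injectively on their local cohomology. We now show that this
property suffices. Until Corollary \ref{CharZero}, $K$ is a perfect field of
characteristic $p>0$, and $q$ stands for $p^e$.

\begin{thm}\label{Finj}
Let $S=K[x_1,\ldots,x_n]$.
\begin{enumerate}
\item Let $I$ be a licci ideal of $R=S_\frp$ such that $R/I$ is $F$-injective. Then
$I$ satisfies $G_\infty$, it is of linear type, and its Rees algebra is
Cohen--Macaulay.
\item Let $I\subseteq S$ be a homogeneous licci ideal of height $c$ such that $S/I$
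is $F$-injective. Then $\mu(I)\le c+\reg S/I$ and $\type S/I\le\reg S/I+1$.
\end{enumerate}
\end{thm}

Every $g\in R=S_\frp$ is uniquely a sum $\sum_\alpha g_\alpha^px^\alpha$ with
$g_\alpha\in R$ and $0\le\alpha_i<p$. Put $\Tr g=g_{(p-1,\ldots,p-1)}$. Let
$I\in\cC(R)$ be proper, and let $\underline f=f_1,\ldots,f_c$ be a regular sequence
in $I$. On the canonical module $\omega=((\underline f):I)/(\underline f)$ of $R/I$,
consider the operator
\[
\Phi^e(g)=\Tr^e\big((f_1\cdots f_c)^{q-1}g\big).
\]
It is dual to the $e$th Frobenius map of $R/I$, and $R/I$ is $F$-injective if and
only if these operators are surjective; cf.\ \cite{Fe}. Another choice of
$\underline f$ or of the coordinates only composes $\Phi^e$ with multiplication by
a unit. Hence the following condition depends only on $R/I$.

\begin{defn}
Let $k\ge0$ be an integer. We say that $I$ satisfies $(F_k)$ if there is an integer
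$b$ such that $\Phi^e(\frm^{kq-b}\omega)=\omega$ for all $e\ge1$. Here $\frm^j=R$ for
$j\le0$.
\end{defn}

Thus $(F_0)$ means that $R/I$ is $F$-injective. The general condition is a variant
of a lower bound on the $F$-injective threshold of \cite{STV}. Our first lemma is
the usual argument for deforming $F$-injectivity \cite{Fe}.

\begin{lemma}\label{Deform}
Let $\widetilde I$ be a lift of $I$ to $\widetilde R=R[z]_{(\frm,z)}$. If $I$
satisfies $(F_k)$ and $\widetilde IR(z)$ is proper, then $\widetilde IR(z)$
satisfies $(F_k)$.
\end{lemma}

\begin{proof}
Lift $\underline f$ to $\widetilde I$, and let $\widetilde\omega$ and
$\widetilde\Phi^e$ be the resulting canonical module and operator. Then
$\widetilde\omega/z\widetilde\omega=\omega$. For $g\in\widetilde\omega$ with image
$\bar g\in\omega$, the element $\widetilde\Phi^e(z^{q-1}g)$ reduces to
$\Phi^e(\bar g)$. By Nakayama's lemma, the submodule
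$\widetilde\Phi^e(\frm^{kq-b}\widetilde\omega)$ is all of $\widetilde\omega$. Now
localize at $\frm\widetilde R$.
\end{proof}

The next lemma combines two known estimates. One relates jets to discrepancies
\cite{EMY,Zh}, and the other relates discrepancies to the Frobenius trace
\cite{HW}. We give a direct proof.

\begin{lemma}\label{Trace}
Let $\frq$ be a prime ideal of $P_m$, and put $A=\dim R+\height\frq$. There is a
field $E$ and a local homomorphism $\gamma\colon R\to E[t]_{(t)}$ such that
$v=\ord_t\circ\,\gamma$ has the following properties for all $g\in R$.
\begin{enumerate}
\item $v(g)\ge m+1$ if and only if $g^{(0)},\ldots,g^{(m)}\in\frq$.
\item $v(\Tr^eg)+A\ge(v(g)+A)/q$ for all $e\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the field of fractions of $P_{m+1}/\frq P_{m+1}$, and define
\[
\gamma(x_i)=y_i=\bar x_i+\sum_{j=1}^{m+1}x_{ij}t^j .
\]
Then (1) is clear. For (2) it is enough to treat $e=1$.

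The coefficients of the $y_i$ generate $E$ over $K$, and the transcendence degree
is $M=n(m+2)-A$. Choose a separating transcendence basis $s_1,\ldots,s_M$, and
extend $\partial_l=\partial/\partial s_l$ to $E(t)$ by $\partial_lt=0$. A
$K$-derivation of $E$ which kills the coefficients of all $y_i$ is zero. So the
vectors $(\partial_ly_1,\ldots,\partial_ly_n)$ span an $E$-subspace $W$ of
codimension $A$ in the space of $n$-tuples of polynomials of degree at most $m+1$.
Moreover $W\supseteq t^{m+1}E^n$, since the $x_{i,m+1}$ are independent variables.
Hence the $E[[t]]$-span of $W$ has colength at most $A$ in $E[[t]]^n$. Some $n$ of
the above vectors form a basis of this span. After renumbering, we get
\[
\ord_t\delta\le A,\qquad\text{where }\delta=\det(\partial_ly_i)_{1\le i,l\le n}.
\]

Consider differential forms of $E(t)$ over $K(s_{n+1},\ldots,s_M,t)$. The inverse
Cartier operator \cite[Theorem 7.2]{Ka} shows that
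$y^{p-1}dy\equiv\sum_{l\le n}(\partial_ly)^ps_l^{p-1}ds_l$ modulo exact forms, for
every $y\in E(t)$. Write $\mathbf{ds}=ds_1\wedge\cdots\wedge ds_n$ and
$\mathbf{dy}=dy_1\wedge\cdots\wedge dy_n=\delta\,\mathbf{ds}$. For
$0\le\alpha_i<p$, the form $\gamma(g_\alpha)^py^\alpha\mathbf{dy}$ is exact unless
$\alpha=(p-1,\ldots,p-1)$. Thus, modulo exact forms,
\[
\gamma(g)\,\delta\,\mathbf{ds}
\equiv\gamma(\Tr g)^p(y_1\cdots y_n)^{p-1}\mathbf{dy}
\equiv\gamma(\Tr g)^p\delta^p(s_1\cdots s_n)^{p-1}\mathbf{ds}.
\]
The operator $D=(\partial_1\cdots\partial_n)^{p-1}$ is linear over $p$th powers,
and it kills the coefficient of any exact $n$-form. Therefore
$D(\gamma(g)\delta)=\pm\gamma(\Tr g)^p\delta^p$. Since $D$ does not lower $\ord_t$,
we conclude that
\[
p\,v(\Tr g)\ge v(g)-(p-1)\ord_t\delta\ge v(g)-(p-1)A.\qedhere
\]
\end{proof}

The following statement takes the place of Proposition \ref{Squarefree}.

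\begin{prop}\label{Fbound}
If a licci ideal $I\subseteq R=S_\frp$ of height $c$ satisfies $(F_k)$, then
$\epsilon(I)\le\dim R-c-k$.
\end{prop}

\begin{proof}
Suppose not. Among all counterexamples in all rings of this form, choose $I$ with a
chain $I\approx_BI_1\approx\cdots\approx R$ of least length. There is an $m$ with
$(c-1)m-h_m(I)\ge\dim R-c-k+1$, that is,
\[
A:=\dim R+h_m(I)\le(c-1)(m+1)+k .
\]
Let $\frq\supseteq\cJ_m(I)$ be a prime ideal of height $h_m(I)$, and let $v$ be as
in Lemma \ref{Trace}. Put $\fra=\{g\in R:v(g)\ge m+1\}$. This is a proper ideal
containing $I$, and $h_m(\fra)=h_m(I)$ because $\cJ_m(\fra)\subseteq\frq$.

\begin{description}
\item[Claim 1] $(\underline f):I\subseteq\fra$ for every regular sequence
$\underline f=f_1,\ldots,f_c$ in $I$.
\end{description}

By $(F_k)$, for every $e$ we have
\[
(\underline f):I\subseteq(\underline f)+
\Tr^e\big((f_1\cdots f_c)^{q-1}\frm^{kq-b}\big).
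\]
By Lemma \ref{Trace}, each element $g$ of the second summand satisfies
\[
v(g)\ge\frac{c(m+1)(q-1)+kq-b+A}{q}-A .
\]
As $e\to\infty$, the right-hand side tends to $c(m+1)+k-A\ge m+1$. The finite values
of $v$ are integers, so the second summand lies in $\fra$ for large $e$.

\begin{description}
\item[Claim 2] $I_1\subseteq\fra$.
\end{description}

Let $\varphi\colon I/B\to R/B$ be an injection with image $I_1/B$. For $g,g'\in I$
we have $g'\varphi(g)=g\varphi(g')$. If $g$ is regular modulo $B$, then
$\varphi(g)$ lies in $((B,g):I)/B$, hence in $\fra/B$ by Claim 1. By prime
avoidance, $\varphi(g)\in\fra/B$ for all $g\in I$.

\vspace{2mm}
Now let $\iota\colon I/B\to R/B$ be the inclusion, and let $z$ be a variable. Let
$I'\subseteq R(z)$ be the ideal containing $B$ such that $I'/BR(z)$ is the image of
$\iota+z\varphi$. By Claim 2, $I'\subseteq\fra R(z)$. So $I'$ is proper and
$h_m(I')\le h_m(I)$.

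We apply Lemma \ref{Lift} twice. Over $R[z]_{(\frm,z)}$, the map $\iota+z\varphi$
lifts $\iota$. Thus $I'$ is a localization of a lift of $I$, and it satisfies
$(F_k)$ by Lemma \ref{Deform}. Over $R[z^{-1}]_{(\frm,z^{-1})}$, the map
$z^{-1}\iota+\varphi$ lifts $\varphi$. Thus $I'$ is also a localization of a lift
of $I_1$, and it has a shorter chain than $I$. Since $\dim R(z)=\dim R$, the ideal
$I'$ is again a counterexample. This contradicts the choice of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Finj}]
(1) For every prime $P\supseteq I$, the ideal $I_P$ is licci and satisfies $(F_0)$.
Theorem \ref{Jet} and Proposition \ref{Fbound} give $\mu(I_P)\le\height P$. Now
apply Theorem \ref{Rees}.

(2) The graded canonical module $\omega$ of $S/I$ has initial degree
$k=n-c-\reg S/I$. The surjective operator $\Phi^e$ maps $\omega_{qj}$ onto
$\omega_j$ for each $j$. In particular $k\ge0$. Let $b$ be the largest degree of a
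minimal generator of $\omega$. For $j\ge k$ we have
$\omega_{qj}\subseteq\frm^{kq-b}\omega$, so $I_\frm$ satisfies $(F_k)$. Proposition
\ref{Fbound} gives $\epsilon(I)\le\reg S/I$, and Theorem \ref{Jet} completes the
proof.
\end{proof}

In characteristic zero, $S/I$ is of \emph{dense $F$-injective type} if a model over
a finitely generated $\mathbb Z$-subalgebra of $K$ has $F$-injective fibers over a
dense set of closed points. Rings with rational singularities have this property
\cite{Ha,MS}.

\begin{cor}\label{CharZero}
Let $K$ have characteristic zero, and let $I\subseteq S$ be a homogeneous licci
ideal such that $S/I$ is of dense $F$-injective type. Then all conclusions of
Theorem \ref{Finj} hold for $I$.
\end{cor}

\begin{proof}
Choose the model so that the minimal resolution of $I$ and a finite sequence of
links from $I_\frm$ to a complete intersection are defined over it. By generic
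freeness, the fibers over a dense open set are licci. On such a set they also have
the same graded Betti numbers as $I$, and their Fitting ideals have the same
heights as those of $I$. These heights determine whether $G_\infty$ holds. Apply
Theorem \ref{Finj} to an $F$-injective closed fiber, whose ground field is finite,
and then apply Theorem \ref{Rees} to $I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bound for arbitrary licci ideals}

For a general licci ideal, $\epsilon(I)$ may be infinite. In this section we repeat
the induction of Section 2 with the Hilbert--Samuel multiplicity $e(-)$ in place of
$\epsilon$. We write $\overline{\fra}$ for the integral closure of an ideal $\fra$,
and $\log$ for the natural logarithm.

\begin{thm}\label{Log}
Let $I$ be a licci ideal of height $c$. Then
\[
\mu(I)\le c+(c-1)(\ell+1)\log\ell
\]
in each of the following cases$:$
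\begin{enumerate}
\item $I$ is an ideal of a regular local ring $(R,\frm)$, and
$\frm^\ell\subseteq I$.
\item $I$ is a homogeneous ideal of a polynomial ring $S$, and $\ell=\reg S/I+1$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{Mult}
Let $I$ be a licci ideal of height $c$ in a regular local ring $(R,\frm)$. Let $T$
be a regular quotient of $R$ of dimension $c-1$, and suppose that
$\frm^\ell T\subseteq\overline{IT}$. Then $(1+1/\ell)^{\dev I}\le e(IT)$.
\end{lemma}

\begin{proof}
We use induction on the length of a chain for $I$. We may assume that $I$ is not a
complete intersection. Take $B$ and $I'$ as in Proposition \ref{Step}, and put
$r=r(B,I')$ and $T'=T(V)$. Since $\dim T=c-1$, the $c-1$ generic combinations
generating $BT'$ form a reduction of $IT'$. Hence
\[
e(BT')=e(IT)\qquad\text{and}\qquad
\frm^\ell T'\subseteq\overline{BT'}\subseteq\overline{I'T'} .
\]
Write $B=(f_1,\ldots,f_{c-1})$ with $f_1,\ldots,f_r\in\frm I'$. Then the system of
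parameters
\[
f_1^\ell,\ldots,f_r^\ell,\ f_{r+1}^{\ell+1},\ldots,f_{c-1}^{\ell+1}
\]
of $T'$ lies in the integral closure of $(I'T')^{\ell+1}$. Comparing
multiplicities, we obtain
$\ell^r(\ell+1)^{c-1-r}e(BT')\ge(\ell+1)^{c-1}e(I'T')$. The induction hypothesis
applies to $I'$, and so
\[
e(IT)\ge(1+1/\ell)^re(I'T')\ge(1+1/\ell)^{r+\dev I'}\ge(1+1/\ell)^{\dev I}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Log}]
In case (1), let $T=R/(x)$ for any $x\in\frm\setminus\frm^2$. In case (2), we may
assume that $K$ is infinite, and we let $T$ be the quotient of $S_\frm$ by $n-c+1$
general linear forms. An Artinian reduction of $S/I$ vanishes in degree $\ell$. So
in both cases $\frm^\ell T\subseteq IT$, and therefore $e(IT)\le\ell^{c-1}$. The
assertion follows from Lemma \ref{Mult}, because $\log(1+1/\ell)\ge1/(\ell+1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
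\section{Examples}

Both inequalities of Theorem \ref{Main}(1) are attained for every height $c\ge2$
and every value of the regularity.

\begin{exam}
Let $s\ge0$, and let $I$ be generated by the squarefree monomials of degree $s+1$
in $s+2$ variables. The minimal resolution of $S/I$ is
\[
0\to S(-s-2)^{s+1}\to S(-s-1)^{s+2}\to S .
\]
So $I$ is Cohen--Macaulay of height two, and hence licci \cite{PS}. We have
$\reg S/I=\dev I=s$ and $\type S/I=s+1$. Adding $c-2$ new variables as generators
gives a licci monomial ideal of height $c$ with the same three invariants.
\end{exam}

Certain complexes from \cite{RTY} give extremal Gorenstein examples.

\begin{exam}[{cf.\ \cite[Example 5.6]{RTY}}]
Let $d\ge2$, and subdivide one facet of the boundary of the $d$-dimensional cross
polytope by a new vertex $v$. The Stanley--Reisner ideal of this sphere is
\[
I=B+v(y_1,\ldots,y_d)+(x_1\cdots x_d),\qquad\text{where }B=(x_1y_1,\ldots,x_dy_d).
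\]
Modulo $B$, the ideals $(y_1,\ldots,y_d)$ and $(x_1\cdots x_d)$ intersect in zero,
and $v$ is a nonzerodivisor. Hence $I\approx_B(y_1,\ldots,y_d,x_1\cdots x_d)$, and
$I$ is licci. It has $2d+1$ minimal generators in $2d+1$ variables. Thus
$\mu(I)=\height I+\reg S/I=n$.
\end{exam}

Part (2) of Theorem \ref{Main} does not extend to all monomial ideals, as the licci
ideal $(x_1,x_2)^2$ shows. For \eqref{HPU} itself, the gap between the conjecture
and Theorem \ref{Log} suggests an intermediate problem.

\begin{quest}
Is there a constant $C$, depending only on $c$, such that $\dev I\le C\ell$ for
every licci ideal $I$ of height $c$ with $\frm^\ell\subseteq I$?
\end{quest}

\end{document}
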